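\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\HT}[3]{\{#1\}\ #2\ \{#3\}}
\newcommand{\block}[1]{\mathbf{begin\ local}\ #1\ \mathbf{end}}
\newcommand{\ITE}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3\ \mathbf{fi}}
\newcommand{\WDD}[2]{\mathbf{while}\ #1\ \mathbf{do}\ #2\ \mathbf{od}}
\newcommand{\run}[1]{\Rightarrow_{#1}}
\newcommand{\SP}{\mathit{SP}}
\newcommand{\WP}{\mathit{WP}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\var}{\mathit{var}}
\newcommand{\free}{\mathit{free}}
\newcommand{\change}{\mathit{change}}

\title{Reasoning about call-by-value: \\ a short proof of relative completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Apt and de Boer showed that their proof system for mutually recursive
procedures with local variables and call-by-value parameters is sound
and relatively complete, with proofs of linear length. We give a short
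and self-contained proof of this theorem. Its point is that procedure
calls need no semantic analysis of their own: two elementary lemmas,
which are used anyway for loops and for blocks, settle them as well.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

The standard test of a proof system in the style of Hoare \cite{Hoa69}
is completeness in the sense of Cook \cite{Coo78}. For recursive
procedures it is usually established by the method of Gorelick
\cite{Gor75}: one assumes a most general specification of each
procedure and adapts it to each call.

Apt and de Boer \cite{AdB19} carried this out for a language with
mutual recursion, local variables and call-by-value, without
restrictions on the actual parameters. They proved that their system
\emph{CBV}
\begin{itemize}
\item is sound,
\item is complete in the sense of Cook,
\item admits proofs whose length is linear in that of the program.
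\end{itemize}

The difficult case of their completeness proof is the procedure call.
They first pass the actual parameters and then adapt the
specification, using an invariant built from the precondition and the
actual parameters. At that stage one variable may be a formal
parameter, a part of an actual parameter and a changed global variable.
A separate technical lemma is needed to show that the invariant is
strong enough. It reconstructs a computation of the call from four
related states.

We prove the same three claims, for the same system and under the same
hypotheses, without such a lemma. We take the two steps in the opposite
order and build the invariant from the \emph{postcondition} $q$. If $R$
is the strongest postcondition of a statement $S$ for the precondition
$\bar x=\bar z$, then the weakest precondition of $S$ for $q$ is defined by
\[
  \exists \bar z:\big(\,\forall \bar x:(R\to q)\ \wedge\ \bar x=\bar z\,\big).
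\]
This classical fact supplies loop invariants. But when $S$ is a
procedure body, the formula also spells out a derivation. Its second
conjunct is the precondition of the most general specification, its
first conjunct is an invariant of the call, and its outer quantifier is
introduced by a rule of \emph{CBV}. So the weakest precondition is
derived for the procedure by first-order logic alone. The actual
parameters enter afterwards, exactly as in an assignment.

\subsection{Plan of the paper}

Sections \ref{sec:syntax}--\ref{sec:system} recall the language, its
semantics and the proof system. Section \ref{sec:sound} proves
soundness directly from the semantics. Section \ref{sec:complete}
contains the completeness proof, and Section \ref{sec:length} counts
its steps. Section \ref{sec:final} identifies the sources of the
ingredients and compares the proof with earlier ones. No result about
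Hoare's logic is assumed.

\section{Syntax}\label{sec:syntax}

Fix a first-order language $\cal L$ with equality. Its terms are the
\emph{expressions}, its formulas the \emph{assertions}, and its
quantifier-free formulas the \emph{Boolean expressions}. Lists may be
empty, $\bar x=\bar z$ is a conjunction of equalities, and
$[\bar x:=\bar t]$ is simultaneous, capture-avoiding substitution. We
treat a list as a set when convenient. \emph{Statements} are given by
\[
\begin{array}{ll}
S::= & skip \mid \bar x:=\bar t \mid P(\bar t) \mid S;\,S \mid \ITE{B}{S}{S} \mid\\[1mm]
     & \WDD{B}{S} \mid \block{\bar u:=\bar t;\ S},
\end{array}
\]
where $\bar x$ and $\bar u$ are lists of distinct variables of the same
length as $\bar t$. Throughout we fix a set of declarations
\[
  D=\{P_i(\bar u_i)::S_i \mid i\in\{1,\ldots,n\}\},
\]
one for each procedure name in use. The \emph{formal parameters}
$\bar u_i$ are distinct variables, and every call has the matching
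number of arguments. The call $P_i(\bar u_i)$ is called \emph{generic}.
We write $\var(D)$ for the set of variables occurring in $D$, formal
parameters included, and $\var(D\mid T)$ for those occurring in $D$ or
in the statement $T$.

The set $\change(T)$ is empty for $skip$ and is $\{\bar x\}$ for
$\bar x:=\bar t$. For a composition, conditional or loop it is the
union of the sets of the immediate substatements. Further,
\[
\begin{array}{l}
\change(\block{\bar u:=\bar t;\ S})=\change(S)\setminus\{\bar u\},\\[1mm]
\change(P_i(\bar t))=\change(D)\setminus\{\bar u_i\}.
\end{array}
\]
Here $\change(D)$ is the union of the sets that these clauses give for
$S_1,\ldots,S_n$ when calls are taken to contribute nothing. By
structural induction $\change(T)\subseteq\var(D\mid T)$ and
$\change(S_i)\subseteq\change(D)$. Hence
\begin{equation}\label{eq:change}
\change(S_i)\setminus\{\bar u_i\}\ \subseteq\ \change(P_i(\bar t))\ \subseteq\ \var(D)\setminus\{\bar u_i\}.
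\end{equation}

The \emph{length} $l(T)$ is $1$ for $skip$, an assignment or a call.
For a composition, conditional or loop it is $1$ plus the lengths of
the immediate substatements. For $\block{\bar u:=\bar t;\ S}$ it is
$1+l(\bar u:=\bar t;\,S)$. Finally, $l(D\mid T)=l(T)+\sum_{i=1}^n l(S_i)$.

\section{Semantics}\label{sec:semantics}

Fix an interpretation $I$ of $\cal L$. A \emph{state} assigns an
element of its domain to each variable, and $\sigma[\bar x:=\bar d]$
denotes an update of the state $\sigma$. We use two facts of
first-order logic without mention: the truth of an assertion depends
only on its free variables, and $\sigma\models p[\bar x:=\bar t]$ iff
$\sigma[\bar x:=\sigma(\bar t)]\models p$.

We present the semantics of \cite{ABO09,AdB19} in big-step form. The
relation $\sigma\run{T}\tau$, read ``$\tau$ is an \emph{outcome} of $T$
from $\sigma$'', is generated by the following clauses.
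\begin{itemize}
\item $\sigma\run{skip}\sigma$ and
  $\sigma\run{\bar x:=\bar t}\sigma[\bar x:=\sigma(\bar t)]$.
\item If $\sigma\run{T_1}\rho$ and $\rho\run{T_2}\tau$, then $\sigma\run{T_1;T_2}\tau$.
\item Let $T\equiv\ITE{B}{T_1}{T_2}$. If $\sigma\models B$ and
  $\sigma\run{T_1}\tau$, or $\sigma\models\neg B$ and
  $\sigma\run{T_2}\tau$, then $\sigma\run{T}\tau$.
\item Let $T\equiv\WDD{B}{S}$. If $\sigma\models\neg B$, then
  $\sigma\run{T}\sigma$. If $\sigma\models B$, $\sigma\run{S}\rho$ and
  $\rho\run{T}\tau$, then $\sigma\run{T}\tau$.
\item Let $T$ be $\block{\bar u:=\bar t;\ S}$, or $P(\bar t)$ with
  $P(\bar u)::S\in D$. If $\sigma[\bar u:=\sigma(\bar t)]\run{S}\tau$,
  then $\sigma\run{T}\tau[\bar u:=\sigma(\bar u)]$.
\end{itemize}
A \emph{computation} is a finite derivation by these clauses. Its
\emph{depth} is the largest number of nested uses of the last clause
for calls.

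This semantics has dynamic scope. As observed in \cite{AdB19}, it
agrees with static scope on the clash-free programs, in which no
variable that is local somewhere occurs globally in a procedure body.
Our results hold for all programs, so they cover these too.

\begin{lemma}\label{lem:frame}
Suppose that $\sigma\run{T}\tau$.
\begin{enumerate}
\item[(i)] The states $\sigma$ and $\tau$ agree outside $\change(T)$.
\item[(ii)] If $\{\bar z\}\cap\var(D\mid T)=\emptyset$, then for all $\bar d$ we have
  $\sigma[\bar z:=\bar d]\run{T}\tau[\bar z:=\bar d]$, by a computation of the same depth.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Use induction on the computation. In the last clause $\bar u$ is
restored, so only variables in $\change(S)\setminus\{\bar u\}$ can
differ. They lie in $\change(T)$, by definition for a block and by
(\ref{eq:change}) for a call. The other clauses are immediate.

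(ii) No step of the computation reads or writes $\bar z$, so the update
can be applied to all its states. \qed
\end{proof}

A \emph{correctness formula} $\HT{p}{T}{q}$ is \emph{true} (in $I$) if
$\sigma\models p$ and $\sigma\run{T}\tau$ imply $\tau\models q$. It is
\emph{$k$-true} if this holds for computations of depth at most $k$.
So it is true iff it is $k$-true for all $k$, and every correctness
formula about a call is $0$-true.

\begin{lemma}\label{lem:unfold}
Let $T$ be $\block{\bar u:=\bar t;\ S}$, or $P(\bar t)$ with
$P(\bar u)::S\in D$, and let $\{\bar u\}\cap\free(q)=\emptyset$. Then
$\HT{p}{\bar u:=\bar t;\,S}{q}$ is $k$-true iff $\HT{p}{T}{q}$ is
$k$-true (for a block) or $(k+1)$-true (for a call). In particular, one
formula is true iff the other is.
\end{lemma}
\begin{proof}
The outcomes of $T$ are those of $\bar u:=\bar t;\,S$ with $\bar u$
restored, and this does not affect $q$. A call adds one to the depth. \qed
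\end{proof}

The language $\cal L$ is \emph{expressive} relative to $I$ if for all
$p$ and $S$ there is an assertion $\SP(p,S)$, the \emph{strongest
postcondition}, that holds exactly in the outcomes of $S$ from the
states satisfying $p$.

\section{Proof system}\label{sec:system}

The system \emph{CBV} of \cite{AdB19} contains the SKIP axiom
$\HT{p}{skip}{p}$, the ASSIGNMENT axiom
$\HT{p[\bar x:=\bar t]}{\bar x:=\bar t}{p}$, and the usual COMPOSITION,
CONDITIONAL, WHILE and CONSEQUENCE rules:
\[
\frac{\HT{p}{T_1}{r}\quad\HT{r}{T_2}{q}}{\HT{p}{T_1;T_2}{q}}
\qquad
\frac{\HT{p\wedge B}{T_1}{q}\quad\HT{p\wedge\neg B}{T_2}{q}}{\HT{p}{\ITE{B}{T_1}{T_2}}{q}}
\]
\[
\frac{\HT{p\wedge B}{S}{p}}{\HT{p}{\WDD{B}{S}}{p\wedge\neg B}}
\qquad
\frac{p\to p'\quad\HT{p'}{T}{q'}\quad q'\to q}{\HT{p}{T}{q}}
\]
It has six further rules.

\medskip\noindent BLOCK, where $\{\bar u\}\cap\free(q)=\emptyset$:
\[
\frac{\HT{p}{\bar u:=\bar t;\,S}{q}}{\HT{p}{\block{\bar u:=\bar t;\ S}}{q}}
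\]
PROCEDURE CALL, where $P(\bar u)::S\in D$ and $\{\bar u\}\cap\free(q)=\emptyset$:
\[
\frac{\HT{p}{P(\bar u)}{q}}{\HT{p[\bar u:=\bar t]}{P(\bar t)}{q}}
\]
SUBSTITUTION, where $\{\bar z\}\cap\var(D\mid T)=\emptyset$ and $\{\bar y\}\cap\change(T)=\emptyset$:
\[
\frac{\HT{p}{T}{q}}{\HT{p[\bar z:=\bar y]}{T}{q[\bar z:=\bar y]}}
\]
INVARIANCE, where $\free(r)\cap\change(T)=\emptyset$:
\[
\frac{\HT{p}{T}{q}}{\HT{r\wedge p}{T}{r\wedge q}}
\]
$\exists$-INTRODUCTION, where $\{\bar z\}\cap(\var(D\mid T)\cup\free(q))=\emptyset$:
\[
\frac{\HT{p}{T}{q}}{\HT{\exists\bar z:p}{T}{q}}
\]
RECURSION, where $\Phi$ consists of formulas $\HT{p_i}{P_i(\bar u_i)}{q_i}$
with $\{\bar u_i\}\cap\free(q_i)=\emptyset$, one for each $i\in\{1,\ldots,n\}$:
\[
\frac{\Phi\vdash\HT{p}{T}{q}\qquad \Phi\vdash\HT{p_i}{S_i}{q_i},\ i\in\{1,\ldots,n\}}{\HT{p}{T}{q}}
\]

Here and below $\Phi\vdash$ denotes provability from the assumptions
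$\Phi$ without the RECURSION rule. In all proofs the assertions true in
$I$ may serve as premises of the CONSEQUENCE rule.

\section{Soundness}\label{sec:sound}

\begin{lemma}\label{lem:ktrue}
For every $k$ the axioms are $k$-true, and every rule other than
RECURSION preserves $k$-truth.
\end{lemma}
\begin{proof}
A part of a computation is never deeper than the whole. So for the
axioms and the four usual rules the claim can be read off the semantic
clauses, for WHILE by induction on the number of iterations. For BLOCK
it follows from Lemma \ref{lem:unfold}, and for INVARIANCE from Lemma
\ref{lem:frame}(i).

For $\exists$-INTRODUCTION and SUBSTITUTION let $\sigma\run{T}\tau$
with depth at most $k$, where $\sigma$ satisfies the precondition of
the conclusion. Then $\sigma[\bar z:=\bar d]\models p$ for some
$\bar d$; for SUBSTITUTION take $\bar d=\sigma(\bar y)$. The premise
and Lemma \ref{lem:frame}(ii) give $\tau[\bar z:=\bar d]\models q$. For
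the first rule this means $\tau\models q$. For the second it means
$\tau\models q[\bar z:=\bar y]$, since $\bar d=\tau(\bar y)$ by Lemma
\ref{lem:frame}(i).

For PROCEDURE CALL the case $k=0$ is vacuous. If the premise is
$(k+1)$-true, then $\HT{p}{S}{q}$ is $k$-true by Lemma
\ref{lem:unfold}, because $\bar u:=\bar u$ has no effect. Hence
$\HT{p[\bar u:=\bar t]}{\bar u:=\bar t;\,S}{q}$ is $k$-true, and by the
same lemma the conclusion is $(k+1)$-true. \qed
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
For every interpretation, each correctness formula provable in CBV is true.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:ktrue} only the RECURSION rule remains. The formulas
in $\Phi$ are $0$-true. If they are $k$-true, then so are the formulas
$\HT{p_i}{S_i}{q_i}$ by Lemma \ref{lem:ktrue}, and hence the formulas
in $\Phi$ are $(k+1)$-true by Lemma \ref{lem:unfold}. So they are true
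and, by Lemma \ref{lem:ktrue} again, so is $\HT{p}{T}{q}$. \qed
\end{proof}

\section{Relative completeness}\label{sec:complete}

In this section and the next, $\cal L$ is expressive relative to $I$.
We begin with two lemmas, neither of which is specific to procedures.
The first defines weakest preconditions.

\begin{lemma}\label{lem:wp}
Given $S$ and $q$, let $\bar x$ and $\bar z$ be disjoint lists of
distinct variables, of equal length, such that
$\var(D\mid S)\subseteq\{\bar x\}$ and $\{\bar z\}\cap\free(q)=\emptyset$. Put
$R\equiv\SP(\bar x=\bar z,S)$ and
\[
\WP(S,q)\ \equiv\ \exists\bar z:\big(\,\forall\bar x:(R\to q)\ \wedge\ \bar x=\bar z\,\big).
\]
Then $\sigma\models\WP(S,q)$ iff every outcome of $S$ from $\sigma$ satisfies $q$.
\end{lemma}
\begin{proof}
Neither side depends on $\sigma(\bar z)$, the right one by Lemma
\ref{lem:frame}(ii). So assume $\sigma\models\bar x=\bar z$. The left
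side then says that $q$ holds in each $\tau$ that satisfies $R$ and
agrees with $\sigma$ outside $\bar x$. We show that these $\tau$ are
exactly the outcomes of $S$ from $\sigma$.

An outcome has both properties, by the definition of $R$ and Lemma
\ref{lem:frame}(i). Conversely, let $\tau$ have both. Then
$\rho\run{S}\tau$ for some $\rho\models\bar x=\bar z$. By Lemma
\ref{lem:frame}(i) the state $\rho$ agrees with $\tau$, hence with
$\sigma$, outside $\bar x$. Also
$\rho(\bar x)=\rho(\bar z)=\sigma(\bar z)=\sigma(\bar x)$. So $\rho=\sigma$. \qed
\end{proof}

Suitable lists always exist, and we leave them unnamed when the choice
does not matter. The second lemma removes unchanged variables from a
postcondition.

\begin{lemma}\label{lem:hide}
Let $\HT{p}{T}{q}$ be true and let $\bar y$ be distinct variables
outside $\change(T)$. Then $\HT{p}{T}{q}$ follows by two rule
applications from a true formula $\HT{p'}{T}{q'}$ with
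$\{\bar y\}\cap\free(q')=\emptyset$.
\end{lemma}
\begin{proof}
Take fresh variables $\bar v$ and put $p'\equiv p\wedge\bar y=\bar v$
and $q'\equiv q[\bar y:=\bar v]$. By Lemma \ref{lem:frame}(i) the
statement $T$ preserves $\bar y=\bar v$, so $\HT{p'}{T}{q'}$ is true.
Apply SUBSTITUTION with $[\bar v:=\bar y]$ and then CONSEQUENCE. \qed
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Every true correctness formula is provable in CBV.
\end{theorem}

From now on let $\bar x$ list $\var(D)$, and let $\bar z$ be a list of
as many distinct variables outside $\var(D)$. Put
$R_i\equiv\SP(\bar x=\bar z,S_i)$, and let $G$ be the set of the
\emph{most general specifications}
\[
\HT{\bar x=\bar z}{P_i(\bar u_i)}{\exists\bar u_i:R_i},\qquad i\in\{1,\ldots,n\}.
\]
The theorem rests on the following lemma, in which $p$, $T$ and $q$ are
arbitrary and may mention $\bar z$.

\begin{lemma}\label{lem:key}
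If $\HT{p}{T}{q}$ is true, then $G\vdash\HT{p}{T}{q}$.
\end{lemma}
\begin{proof}
We use induction on $l(T)$.

\medskip\noindent\emph{Skip and assignments.} The assertion $p$ implies
the precondition that the axiom gives for $q$. Apply the axiom and
CONSEQUENCE.

\medskip\noindent\emph{Compositions.} Let $T\equiv T_1;T_2$ and
$r\equiv\WP(T_2,q)$. By Lemma \ref{lem:wp} both $\HT{p}{T_1}{r}$ and
$\HT{r}{T_2}{q}$ are true. Apply the induction hypothesis and COMPOSITION.

\medskip\noindent\emph{Conditionals.} Both premises of the CONDITIONAL
rule are true. Apply the induction hypothesis and this rule.

\medskip\noindent\emph{Loops.} Let $T\equiv\WDD{B}{S}$ and
$r\equiv\WP(T,q)$. By Lemma \ref{lem:wp} and the semantic clauses for
loops, $p\to r$, $\HT{r\wedge B}{S}{r}$ and $r\wedge\neg B\to q$ are
true. Apply the induction hypothesis, WHILE and CONSEQUENCE.

\medskip\noindent\emph{Blocks.} Let $T\equiv\block{\bar u:=\bar t;\ S}$.
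By Lemma \ref{lem:hide} we may assume that no variable of $\bar u$ is
free in $q$. Then $\HT{p}{\bar u:=\bar t;\,S}{q}$ is true by Lemma
\ref{lem:unfold}. Apply the induction hypothesis and BLOCK.

\medskip\noindent\emph{Procedure calls.} Let $T\equiv P_i(\bar t)$; we
drop the index $i$. By (\ref{eq:change}) the variables $\bar u,\bar z$
lie outside $\change(T)$, so by Lemma \ref{lem:hide} we may assume that
none of them is free in $q$. Put $\Inv\equiv\forall\bar x:(R\to q)$.
Then Lemma \ref{lem:wp} applies to the body $S$ with our fixed lists, and
$\WP(S,q)\equiv\exists\bar z:(\Inv\wedge\bar x=\bar z)$. We derive
\[
\begin{array}{lll}
1.\ & \HT{\bar x=\bar z}{P(\bar u)}{\exists\bar u:R} & \text{assumption in $G$}\\[1mm]
2. & \HT{\Inv\wedge\bar x=\bar z}{P(\bar u)}{\Inv\wedge\exists\bar u:R}\quad & \text{INVARIANCE}\\[1mm]
3. & \HT{\Inv\wedge\bar x=\bar z}{P(\bar u)}{q} & \text{CONSEQUENCE}\\[1mm]
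4. & \HT{\WP(S,q)}{P(\bar u)}{q} & \text{$\exists$-INTRODUCTION}\\[1mm]
5. & \HT{\WP(S,q)[\bar u:=\bar t]}{P(\bar t)}{q} & \text{PROCEDURE CALL}\\[1mm]
6. & \HT{p}{P(\bar t)}{q} & \text{CONSEQUENCE.}
\end{array}
\]
Line 2 is allowed because $\change(P(\bar u))\subseteq\{\bar x\}$ and
$\Inv$ binds $\bar x$. The implication in line 3 is logically valid,
because $\bar u$ is a part of $\bar x$ and is not free in $q$. Line 4
is allowed because $\bar z$ avoids $\free(q)$ and
$\var(D\mid P(\bar u))=\{\bar x\}$, and line 5 because $\bar u$ avoids
$\free(q)$. Finally, $\HT{p}{\bar u:=\bar t;\,S}{q}$ is true by Lemma
\ref{lem:unfold}. By Lemma \ref{lem:wp} this says that
$p\to\WP(S,q)[\bar u:=\bar t]$ is true, which gives line 6. \qed
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:complete}.}
Let $\HT{p}{T}{q}$ be true. Each formula
$\HT{\bar x=\bar z}{S_i}{\exists\bar u_i:R_i}$ is true by the definition
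of $R_i$. By Lemma \ref{lem:key} these $n+1$ formulas are provable from
$G$. Since no variable of $\bar u_i$ is free in $\exists\bar u_i:R_i$,
the RECURSION rule applies with $\Phi=G$ and yields $\HT{p}{T}{q}$. \qed

\begin{example}
Following \cite{AdB19}, declare $add(u)::sum:=sum+u$ and consider
\[
\HT{sum=w}{add(sum)}{sum=w+w},
\]
where the call changes its own actual parameter. Take $\bar x=(sum,u)$
and $\bar z=(s,v)$. Up to equivalence, $R$ is $sum=s+v\wedge u=v$, so
$\Inv$ is $s+v=w+w$. The precondition in line 4 is $sum+u=w+w$. Line 5
turns it into $sum+sum=w+w$, which follows from $sum=w$. \qed
\end{example}

\section{Length of proofs}\label{sec:length}

As in \cite{AdB19}, the length of a proof is the number of applications
of axioms and rules in it.

\begin{theorem}\label{thm:length}
Every true formula $\HT{p}{T}{q}$ has a proof in CBV of length at most
$7\,l(D\mid T)+1$.
\end{theorem}
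\begin{proof}
In Lemma \ref{lem:key} the induction hypothesis is applied to
statements whose lengths add up to $l(T)-1$. The number of additional
steps is $1$ for a composition or a conditional and $2$ for $skip$, an
assignment or a loop. It is $2+1$ for a block and $2+5$ for a call,
where the first summand comes from Lemma \ref{lem:hide}. So Lemma
\ref{lem:key} needs at most $7\,l(T)$ steps. Theorem \ref{thm:complete}
uses it once for $T$ and once for each $S_i$, and adds one application
of RECURSION. \qed
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Related work}

The system \emph{CBV}, its soundness, its completeness and the linear
bound are due to Apt and de Boer \cite{AdB19}. So are the idea of
quantifying the formal parameters in a most general specification and
the argument of Lemma \ref{lem:hide}, which they use for blocks. Lemmas
\ref{lem:frame} and \ref{lem:unfold} are standard facts, versions of
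which appear there and in \cite{ABO09}. De Boer and Hiep \cite{BH21}
published a journal treatment of the problem that also supports
contracts, and parts of its completeness proof were formalized in Coq.
We did not have its full text at our disposal, so the detailed
comparison below is with \cite{AdB19}.

Most general specifications go back to Gorelick \cite{Gor75}; see the
surveys \cite{Apt81,AO19}. That strongest postconditions and weakest
preconditions give the same notion of expressiveness is known from
Clarke \cite{Cla79} and Olderog \cite{Old83}, and we claim no novelty
for Lemma \ref{lem:wp}. Its formula has the shape of the precondition
in Hoare's rule of adaptation \cite{Hoa71}, which is analysed in
\cite{Old83}. Lines 2--4 of our derivation amount to an instance of
that rule.

Kleymann \cite{Kle98} derives completeness from most general formulas
by building adaptation into the rule of consequence. Von Oheimb
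\cite{Ohe99} treats call-by-value and mutual recursion in Isabelle.
Both work with different proof systems and with assertions that are
semantic predicates, so the side conditions on variables that concern
us here do not arise. Induction on the depth of calls is the customary
way to prove a recursion rule sound; see, for example, \cite{Apt81,Ohe99}.

\subsection{Summary of our approach}

What is new here is the reduction of call-by-value to Lemmas
\ref{lem:wp} and \ref{lem:hide}. It rests on three changes to the
argument of \cite{AdB19}.
\begin{itemize}
\item We adapt the generic call and pass the parameters afterwards. So
  the actual parameters occur in no invariant, and the values of formal
  parameters and global variables need not be recorded separately.
\item Our invariant is $\forall\bar x:(R\to q)$, where \cite{AdB19}
  uses the precondition and the values of the actual parameters, with
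  the changed variables renamed. That the invariant recovers $q$ is the
  hard half of the technical lemma in Section 7 of \cite{AdB19}. In
  line 3 it is a validity of first-order logic.
\item The formal parameters and the auxiliary variables $\bar z$ are
  removed from $q$ together, by the lemma used for blocks. So the
  specifications in $G$ are never renamed, and the induction carries no
  freshness conditions.
\end{itemize}
The one comparison of states that remains, in Lemma \ref{lem:wp},
involves neither calls nor parameters. It also settles compositions and
loops, for which \cite{AdB19} refers to \cite{Coo78}. For soundness we
need neither a transformation of programs nor the soundness of a second
proof system.

\subsection{Conclusions}

Completeness of \emph{CBV} follows from the definability of weakest
preconditions, the removal of unchanged variables from postconditions,
and a six-line derivation for calls. The proof never uses that a
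statement has at most one outcome, and it never renames a variable in a
program. It would be interesting to know whether a similar reduction
works for total correctness.

\end{document}
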